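# Poisson approximation and sharp fluctuations for the number of records on continuum random trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoscheit proved a mixed Gaussian limit law for the number $X_n^*$ of records on the subtree spanned by $n$ leaves of the Brownian continuum random tree. We show that on every inhomogeneous continuum random tree, $X_n^*$ equals a Poisson process evaluated at $a_n\Theta$, up to a logarithmic error. Here $a_n$ is explicit and $\Theta$ is the mean separation time. We obtain a quenched functional limit theorem, a law of the iterated logarithm, a Wasserstein bound with an absolute constant, and joint fluctuations for several roots. For the Brownian tree we identify a correction $\frac12\log n$ to the centring, which gives the exact rate of convergence in Hoscheit's theorem.

## 1. Introduction

### 1.1 Previous results

Janson [J] showed that the rescaled number of random cuts, or records, needed to isolate the root of a conditioned finite-variance Galton–Watson tree is asymptotically Rayleigh. Abraham and Delmas [AD1] studied the number $X_n^*$ of records on the subtree spanned by $n$ uniform leaves of the Brownian continuum random tree (CRT). They proved that $X_n^*/\sqrt{2n}\to\Theta$ almost surely, with $\Theta$ Rayleigh. Hoscheit [H] then proved
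$$n^{-1/4}\big(X_n^*-\sqrt{2n}\,\Theta\big)\ \xrightarrow{d}\ 2^{1/4}\sqrt\Theta\,G, \tag{1}$$
where $G$ is an independent standard normal variable. (The arXiv statement in [H] divides the left side by a further $\sqrt2$; its proof gives (1).)

To my knowledge, (1) is the strongest fluctuation result for $X_n^*$. For stable, Lévy and inhomogeneous trees, and for several roots, first-order limits and identities in law are given in [AD2, BM, BW, D]. Fluctuation theorems for a related statistic, the number of blocks of an Ewens–Pitman partition, appear in [BF, YW].

### 1.2 The model

We use the inhomogeneous continuum random tree (ICRT) of [AP3, CP], constructed as in [BR]. Fix $\beta\ge0$ and a possibly empty sequence of weights $w_i>0$ such that
$$\beta+\sum_i w_i^2=1,\qquad\text{and}\qquad \beta>0\ \text{ or }\ \sum_i w_i=\infty .$$
Let $\xi_i$, the *hubs*, be independent exponential variables of rates $w_i$. Put
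$$\Lambda(dv)=\beta\,dv+\sum_iw_i\delta_{\xi_i}(dv),\qquad L(u)=\Lambda([0,u]).$$
Given $\Lambda$, let $(y_k,z_k)$, with $y_1<y_2<\cdots$, be a Poisson process of intensity $\mathbf 1_{z<y}\,dy\,\Lambda(dz)$. Start from $[0,y_1]$, glue each $(y_k,y_{k+1}]$ at $z_k$, and take the completion. We call the $y_k$ *breaks*.

The root is $x_0=0$, and $x_k$ is the leaf $y_k$. The points $x_0,\dots,x_n$ span $T_n=[0,y_n]$. For $n\ge2$, the points $x_1,\dots,x_n$ span
$$T_n^*=[h_n,y_n],\qquad h_n=\min_{k<n}z_k .$$
Write $[\![u,v]\!]$ for paths in the tree, and let $\mathcal F=\sigma(\Lambda,(y_k,z_k)_{k\ge1})$.

We use two standard facts [AP2, AP3, CP]:

- The sequence $(T_n)$ has the law of the subtrees spanned by the root and an i.i.d. sample from the mass measure $\mu$.
- The distance matrix of $(x_k)_{k\ge0}$ is exchangeable.

Both facts hold jointly with $\Lambda$, since $w_i=\lim_n\deg_{T_n}(\xi_i)/y_n$ can be read from the distances.

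Given $\mathcal F$, the *cuts* $(v,t)$ form a Poisson process of intensity $\Lambda(dv)\,dt$. This is the Aldous–Pitman fragmentation. Let $\tau(v)$ be the time of the first cut on $[\![0,v]\!]$. A cut $(v,t)$ is a *record* if $t=\tau(v)$. Set
$$X_n^*=\#\{\text{records }(v,t):v\in T_n^*\},\qquad \Theta=\int\tau\,d\mu ,$$
and
$$\varphi(u)=\beta u+\sum_iw_i(1-e^{-w_iu}),\qquad \psi(u)=\int_0^u\varphi,\qquad a_n=\varphi(\psi^{-1}(n)).$$
Then $a_n\uparrow\infty$. The case $\beta=1$ is the setting of [AD1, H], with $a_n=\sqrt{2n}$.

### 1.3 New results

Throughout, $C$ denotes absolute constants, independent of $\beta$ and $(w_i)$. We write $\lg x=\log(2+x)$, and $d_W$ for the Wasserstein-1 distance between laws.

**Theorem 1.** For every ICRT there is a rate-one Poisson process $\Pi$, independent of $\mathcal F$, such that
$$\mathbb E\,|X_n^*-\Pi(a_n\Theta)|\le C\lg a_n\qquad(n\ge2),$$
and, for every $\varepsilon>0$, almost surely
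$$X_n^*=\Pi(a_n\Theta)+O\big((\log a_n)^{2+\varepsilon}\big).$$

No compactness or regular variation is assumed. We do not assert that $\Pi$ is independent of $\Theta$.

Let $n(x)=\min\{n\ge2:a_n\ge x\}$. Stable convergence means convergence in law jointly with any random variable on the underlying space.

**Corollary 2.**

(a) Almost surely, $X_n^*/a_n\to\Theta$ and, for either sign,
$$\limsup_{n\to\infty}\ \pm\frac{X_n^*-a_n\Theta}{\sqrt{2a_n\log\log a_n}}=\sqrt\Theta .$$

(b) As $a\to\infty$, the process $a^{-1/2}(X^*_{n(sa)}-sa\Theta)_{s\ge0}$ converges stably in $D[0,\infty)$ to $\sqrt\Theta\,B$, where $B$ is an independent Brownian motion. Almost surely, this also holds conditionally on $\mathcal F$.

(c) Let $1<\alpha<2$. Consider the unit-mass stable tree with branching mechanism $u^\alpha$, each branch point being cut at a rate equal to its local time. Then (a), (b) and the almost sure part of Theorem 1 hold with $a_n=\alpha n^{1-1/\alpha}$.

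Statement (1) is the one-dimensional, unconditional case $\beta=1$ of (b).

**Theorem 3.**

(a) For every ICRT and every $n\ge2$,
$$d_W\Big(\frac{X_n^*-a_n\Theta}{\sqrt{a_n}},\ \sqrt\Theta\,G\Big)\le C\,\frac{\lg a_n}{\sqrt{a_n}} .$$

(b) For the Brownian CRT,
$$d_W\Big(\frac{X_n^*-\sqrt{2n}\,\Theta-\frac12\log n}{n^{1/4}},\ 2^{1/4}\sqrt\Theta\,G\Big)\le C\,\frac{\sqrt{\log n}}{n^{1/4}} .$$
Consequently, the Wasserstein distance between the two sides of (1) is asymptotic to $\frac12n^{-1/4}\log n$. In particular, the order of the universal bound in (a) is optimal.

Finally, let each of $x_0,\dots,x_r$ act as the root. Let $\tau_i(v)$ be the time of the first cut on $[\![x_i,v]\!]$. Call a cut $(v,t)$ an *$i$-record* if $t=\tau_i(v)$. For $n\ge r$, let $X_n^{(i)}$ count the $i$-records on the span of $\{x_0,\dots,x_n\}\setminus\{x_i\}$, and set $X_n^{(i)}=0$ for $n<r$.

Let $\pi(t)$ be the partition of $\{0,\dots,r\}$ induced by the components at time $t$. For nonempty $E\subset\{0,\dots,r\}$ and any $i\in E$, put
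$$\Theta_E=\int_0^\infty\mathbf 1_{E\in\pi(t)}\,\mu(\tau_i>t)\,dt .$$
Also put $\Theta_{ij}=\sum_{E\ni i,j}\Theta_E$.

**Theorem 4.** On an extension of the probability space there are independent rate-one Poisson processes $\Pi_E$, independent of $\mathcal F$, such that for every $\varepsilon>0$, almost surely
$$X_n^{(i)}=\sum_{E\ni i}\Pi_E(a_n\Theta_E)+O\big((\log a_n)^{2+\varepsilon}\big),\qquad 0\le i\le r .$$
The processes $a^{-1/2}(X^{(i)}_{n(sa)}-sa\Theta_{ii})_{s\ge0}$ converge jointly and stably to a conditionally centred Gaussian process with covariance $(s\wedge s')\Theta_{ij}$.

The number $\Theta_{ij}$ is the height of the common ancestor of $i$ and $j$ in the cut-tree of [BM, BW]. So at $s=1$ the limits are the finite-dimensional marginals of Brownian motion indexed by the cut-tree.

**Method.** As in [AD1, H], we compare a record count with its compensator. Define
$$N(u)=\#\{\text{records in }[0,u]^2\},\qquad A_t(u)=\Lambda\{v\le u:\tau(v)>t\},\qquad V(u)=\int_0^uA_t(u)\,dt .$$
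Let $\sigma_t=\mu(\tau>t)$, so that $\Theta=\int_0^\infty\sigma_t\,dt$. We show that $N=\Pi\circ V$, and that both $V(u)-\varphi(u)\Theta$ and $X_n^*-N(y_n)$ are logarithmic.

The main tool is an exact Pólya urn for $A_t$. Urns for masses in line-breaking constructions are familiar [CH, BR]. Here the cuts are absorbed into the urn as additional initial weight.

## 2. Preliminaries

The function $\varphi=\mathbb EL$ is increasing and concave, and $|\varphi''|$ is nonincreasing. Moreover,
$$e^{-u}\le\varphi'(u)\le1,\qquad u\varphi'(u)\le\varphi(u)\le u,\qquad \psi(u)\ge u\varphi(u)/2 .$$
Hence $\varphi(1)\ge\frac12$, $\psi(u)\ge u-1$ and $\frac12\le a_n\le\sqrt{2n}$. Put $\kappa=\min(1,\varphi'/\varphi)$. Splitting the integral at $1$ gives
$$\int_0^l\kappa(t)\,dt\le C\lg\varphi(l). \tag{2}$$

**Lemma 5.**

(a) For $t\ge0$, the variable $D_t=\sup_{u\ge t}|L(u)-\varphi(u)|$ satisfies $\|D_t\|_2\le4\sqrt{\varphi'(t)}$.

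(b) We have $e^{-u^2/2}\le\mathbb P(y_1>u)\le e^{-\psi(u)/2}$, and
$$\mathbb P(y_n>u)\le2^ne^{-\psi(u)/4},\qquad \mathbb P\big(L(u)<\varphi(u)/8\big)\le e^{-u\varphi(u)/8}.$$

(c) $\Theta$ has the law of $y_1$. In particular, $\mathbb P(\Theta\le x)\le x^2/2$ and $\mathbb E\Theta^4+\mathbb E\Theta^{-1}\le C$.

(d) The variable $d_n=|\varphi(y_n)-a_n|$ satisfies $\|d_n\|_2\le C$, and $d_n=O(\sqrt{\log\log a_n})$ almost surely.

*Proof.* (a) Suppose first that there are finitely many hubs. Symmetrization with independent signs $\epsilon_i$ gives
$$\|D_t\|_2\le2\Big\|\sup_{u\ge t}\Big|\sum_i\epsilon_iw_i\mathbf 1_{\xi_i>u}\Big|\Big\|_2\le4\Big(\sum_iw_i^2e^{-w_it}\Big)^{1/2}.$$
The second step is Doob's inequality, applied given the $\xi_i$, taken in decreasing order. Truncation and Fatou's lemma give the general case.

(b) The variable $\Gamma_n=\int_0^{y_n}L$ is a sum of $n$ independent standard exponentials, independent of $\Lambda$. Therefore
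$$\mathbb P(y_1>u)=\mathbb Ee^{-\int_0^uL}=e^{-\beta u^2/2}\prod_i(1+w_iu)e^{-w_iu}.$$
The first claim follows from $\frac12(e^{-x}-1+x)\le x-\log(1+x)\le x^2/2$. Next,
$$\mathbb P(y_n>u)\le\mathbb Ee^{\Gamma_n/2}\,\mathbb Ee^{-\frac12\int_0^uL}\le2^ne^{-\psi(u)/4}.$$
The last claim follows from Markov's inequality and $\mathbb Ee^{-uL(u)}\le e^{-\psi(u)/2}\le e^{-u\varphi(u)/4}$.

(c) This identity is known [BW]. Here is a short proof in the style of [J]. Put $y_0=0$. For $t_1>\dots>t_m$, the event $\{\tau(x_k)>t_k\text{ for all }k\le m\}$ says that no rectangle $(y_{k-1},y_k]\times[0,t_k]$ contains a cut. Exchangeability and integration over the $t_k$ give
$$\mathbb E\Theta^m=\mathbb E\prod_{k\le m}\tau(x_k)=m!\,\mathbb E\prod_{k\le m}L(y_k)^{-1}. \tag{3}$$
Given $\Lambda$, the vector $(y_1,\dots,y_m)$ has density $e^{-\int_0^{u_m}L}\prod_kL(u_k)$ on $u_1<\dots<u_m$. So (3) equals $\int_0^\infty mu^{m-1}\mathbb P(y_1>u)\,du=\mathbb Ey_1^m$. By (b), these moments determine the law.

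(d) The function $\eta=\varphi\circ\psi^{-1}$ is increasing and concave, with $\eta(0)=0$. Thus
$$|\eta(x)-\eta(x')|\le|x-x'|\min\{\eta(x)/x,\ \eta(x')/x'\}. \tag{4}$$
Since $|\psi(y_n)-\Gamma_n|\le D_0y_n$, two applications of (4) give
$$d_n\le2D_0+a_n|\Gamma_n/n-1| .$$
The $L^2$ bound follows from $n\ge a_n^2/2$. The same inequality and the law of the iterated logarithm for $\Gamma_n$ give the almost sure bound. ∎

## 3. The compensator

### 3.1 An exact urn

Fix $t>0$. Let $J$ be the set of indices of hubs that receive no cut during $[0,t]$. Put
$$S(u)=\beta(t+u)+\sum_{i\notin J}w_i+\sum_{i\in J}w_i\mathbf 1_{\xi_i\le u},\qquad g(u)=\varphi(t+u),$$
and $\mathcal S=\sigma(J,(\xi_i)_{i\in J})$.

The events $\{i\in J\}$ are independent, have probabilities $e^{-w_it}$, and are independent of $\mathcal F$. By lack of memory, $S$ has the law of $L(t+\cdot)$. Since different hubs contribute independently, we have, as measures,
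$$\mathbb E[dS(u)]=g'(u)\,du,\qquad \mathbb E[dS(u)dS(v)]\le g'(u)g'(v)\,du\,dv+|g''(u)|\,du\,\delta_u(dv). \tag{5}$$

Call $u$ a *reset* if it is a break or the position of a cut of time at most $t$. List the resets as $e_1<e_2<\cdots$, and put $e_0=0$. Mark a break by its gluing point, unless that point is a hub outside $J$. Give all other resets the mark $\partial$.

Given $\mathcal S$, the resets come from three independent sources.

- Breaks not glued to a hub outside $J$, together with their marks $v$, form a Poisson process of intensity $\mathbf 1_{v<u}\,du\,dS(v)$.
- For each $i\notin J$, the point $\xi_i$ together with the breaks glued to it forms a Poisson process of rate $w_i$.
- Positions of non-hub cuts of time at most $t$ form a Poisson process of rate $\beta t$.

Hence, given $\mathcal S$, the resets form a Poisson process of intensity $S(u)\,du$. Given $\mathcal U=\mathcal S\vee\sigma(e_k,k\ge1)$, their marks are independent, and the $k$th has law
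$$\big(S(0)\delta_\partial+dS|_{(0,e_k)}\big)/S(e_k).$$

On $(e_k,e_{k+1})$ the indicator $\mathbf 1_{\tau>t}$ has a constant value $\chi_k$. We have $\chi_0=1$. For $k\ge1$, $\chi_k=1$ exactly when the $k$th mark is a point $v\ne\partial$ with $\tau(v)>t$. Also $A_t(u)=\int_{(0,u]}\mathbf 1_{\tau>t}\,dS$, and $dS$ does not charge the resets.

Write $R(u)=A_t(u)/S(u)$, $R_k=R(e_k)$ and $\Delta_k=S(e_{k+1})-S(e_k)$. Then $R_1=\Delta_0/S(e_1)$. For $k\ge1$, given $\mathcal U$ and the earlier marks, $\chi_k$ is Bernoulli with mean $R_k$, and
$$R_{k+1}-R_k=(\chi_k-R_k)\,\Delta_k/S(e_{k+1}). \tag{6}$$
So $(R_k)_{k\ge1}$ is a $[0,1]$-valued martingale given $\mathcal U$. The function $R$ is monotone between consecutive resets.

The limit of this martingale is $\sigma_t$. Indeed, by the strong law for bounded martingale differences, the averages of the $\chi_k$ tend to $\lim R_k$. Resets that are not breaks have density zero among all resets, because their rate is at most $S(0)$ while $S(u)\to\infty$. If $e_{k+1}=y_j$, then $\chi_k=\mathbf 1_{\tau(x_j)>t}$. Thus $\lim R_k$ is the limiting frequency of $\{j:\tau(x_j)>t\}$, which is $\sigma_t$.

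In particular,
$$\mathbb E[\sigma_t\mid\mathcal U]=R_1,\qquad \mathbb E[\chi_k\mid\mathcal U]=R_1\ \ (k\ge1),\qquad \mathbb E[A_t(u)\mid\mathcal U]\le R_1S(u). \tag{7}$$

For $s>0$, let $\mathcal A_s=\{S(0)\ge s\}$. On this event, $\mathbb P(e_1\ge u\mid\mathcal S)\le e^{-su}$. Writing $\Delta_0=\int\mathbf 1_{u\le e_1}dS(u)$ and using (5), we obtain
$$\begin{gathered}
\mathbb E[\Delta_0;\mathcal A_s]\le\frac{\varphi'(t)}s,\qquad
\mathbb E[\Delta_0^2;\mathcal A_s]\le\frac{2\varphi'(t)^2}{s^2}+\frac{|\varphi''(t)|}s,\\
\mathbb E\big[\Delta_0\,(S(l)-S(e_1))^+;\mathcal A_s\big]\le\frac{l\,\varphi'(t)^2}s .
\end{gathered}\tag{8}$$
The last bound involves only the off-diagonal part of (5).

Take $s=\varphi(t)/2$. Since $\operatorname{Var}S(0)\le\varphi'(t)$, Chebyshev's inequality, (7) and (8) give
$$\mathbb E\sigma_t\le\mathbb P(\mathcal A_s^c)+s^{-1}\mathbb E[\Delta_0;\mathcal A_s]\le8\varphi'(t)/\varphi(t)^2. \tag{9}$$
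As $\sigma_t\le1$ and $\varphi'\le1$, it follows that
$$\varphi(t)\,\mathbb E\sigma_t+\sqrt{\varphi'(t)\,\mathbb E\sigma_t}\le C\kappa(t). \tag{10}$$

### 3.2 A maximal inequality

**Lemma 6.** Let $0<t\le l\le l'$ and $b=\varphi(l)$, and suppose $\varphi(l')\le2b$. Then
$$\mathbb E\sup_{l\le u\le l'}|A_t(u)-\varphi(u)\sigma_t|\le C\kappa(t)+4be^{-lb/8}.$$

*Proof.* Let $D=\sup_{u\ge0}|S(u)-g(u)|$, which has the law of $D_t$. Subadditivity of $\varphi$ gives $|S(u)-\varphi(u)|\le D+\varphi(t)$. By Cauchy–Schwarz, Lemma 5(a) and (10),
$$\mathbb E[(D+\varphi(t))\sigma_t]\le C\kappa(t).$$
It remains to bound the mean of $Y=\sup_{l\le u\le l'}S(u)|R(u)-\sigma_t|$. Note that $Y\le S(l')\le3b+D$.

Let $\mathcal E=\{D\le b/4\}\in\mathcal S$. Then
$$\mathbb E[Y;\mathcal E^c]\le13\,\mathbb E[D;D>b/4]\le C\min(1,\varphi'(t)/b)\le C\kappa(t).$$
On $\mathcal E$ we have $S(l')\le4b$, and $S(u)\ge g(u)/2\ge b/4$ for $u\ge l/2$. Let $k_0$ be the first index with $e_{k_0}>l/2$. Then
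$$\mathbb E[Y;\mathcal E,\ e_{k_0}>l]\le4be^{-lb/8}.$$

On $\mathcal E\cap\{e_{k_0}\le l\}$, monotonicity between resets gives $Y\le4b\sup_{k\ge k_0}|R_k-\sigma_t|$. Put $Q=\sum_{k\ge k_0}\Delta_k^2/S(e_{k+1})^2$. Since $\mathbb E[(\chi_k-R_k)^2\mid\mathcal U]\le R_1$, Doob's inequality and (6) give
$$\mathbb E\Big[\sup_{k\ge k_0}|R_k-\sigma_t|\ \Big|\ \mathcal U\Big]\le4\sqrt{R_1Q}.$$
Furthermore,
$$Q\le2\iint_{l/2<u\le v}\mathbf 1_{\{\text{no reset in }(u,v)\}}\frac{dS(u)\,dS(v)}{S(u)^2}.$$
On $\mathcal E$, the indicator has conditional mean at most $e^{-(v-u)g(u)/2}$ given $\mathcal S$. By (5),
$$\mathbb E[Q;\mathcal E]\le8\int_{l/2}^\infty\Big(\frac{2g'^2}{g^3}+\frac{|g''|}{g^2}\Big)=\frac{8g'(l/2)}{g(l/2)^2}\le\frac{32\varphi'(t)}{b^2}.$$
By Cauchy–Schwarz and (10), the remaining contribution to $\mathbb EY$ is at most $C\sqrt{\varphi'(t)\mathbb E\sigma_t}\le C\kappa(t)$. ∎

Define
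$$K(u)=\int_0^\infty\big|A_t(u)\mathbf 1_{t\le u}-\varphi(u)\sigma_t\big|\,dt\ \ge\ |V(u)-\varphi(u)\Theta| .$$

**Proposition 7.** For every $b>0$, $\ \mathbb E\sup\{K(u):b\le\varphi(u)\le2b\}\le C\lg b$.

*Proof.* Let $l=\varphi^{-1}(b)$ and $l'=\varphi^{-1}(2b)$, and move the supremum inside the integral. By (9), pairs with $t>u$ contribute at most $2b\int_l^\infty\mathbb E\sigma_t\,dt\le16$.

For pairs with $t\le u$, apply Lemma 6 on $[l\vee t,l']$. Their contribution is at most
$$C\int_0^{l'}\kappa+4lbe^{-lb/8}+8b\int_l^\infty e^{-tb/8}dt ,$$
which is at most $C\lg b$ by (2). ∎

## 4. Comparing $X_n^*$ with $N(y_n)$

By the Mecke formula, the expected number of records in an $\mathcal F$-measurable region is the expected integral of $\mathbf 1_{\tau(v)>t}\,\Lambda(dv)\,dt$ over that region.

For $l\ge1$, let $z(l)=\min\{z_k:y_k\le l\}$, with $\min\emptyset=\infty$. Define:

- $U_1$, the number of cuts in $[0,y_1]^2$;
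- $U_2(l)$, the number of records with $v\le t\le l$;
- $U_3(l)$, the number of records with $z(l)\le v\le l<t$.

Let $U(l)=U_1+U_2(l)+U_3(l)$.

**Lemma 8.** If $n\ge2$ and $y_n\le l$, then $|X_n^*-N(y_n)|\le U(l)$. Moreover, $\mathbb EU_3(l)\le C$ and $\mathbb EU(l)\le C\lg\varphi(l)$.

*Proof.* A record counted only by $N(y_n)$ has $v<h_n\le y_1$ and $t\le l$. It is counted by $U_1$ if $t<v$, and by $U_2(l)$ otherwise. A record counted only by $X_n^*$ has $z(l)\le v\le y_n<t$, so it is counted by $U_2(l)$ or $U_3(l)$. This proves the first claim.

Next, $\mathbb EU_1=\mathbb E[y_1L(y_1)]\le\mathbb E[y_1(y_1+D_0)]\le C$.

Lemma 6 with $l=l'=t$, together with (10), gives $\mathbb EA_t(t)\le C\kappa(t)+Cte^{-t/16}$. Hence
$$\mathbb EU_2(l)=\int_0^l\mathbb EA_t(t)\,dt\le C\lg\varphi(l).$$

Finally, $\mathbb EU_3(l)=\int_l^\infty\mathbb EY_t\,dt$, where $Y_t=\Lambda\{v\in[z(l),l]:\tau(v)>t\}$. Fix $t>l$ and use the urn for this $t$.

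The point $z(l)$ lies on the first branch and is an ancestor of every point of $[z(l),l]$. So $Y_t>0$ implies $z(l)<e_1$. This in turn implies the event $\mathcal H$ that some reset in $[0,l]$ has its mark in $[0,e_1)$. Thus
$$Y_t\le\Delta_0\mathbf 1_{\mathcal H}+(A_t(l)-A_t(e_1))^+ .$$
Take $s=\varphi(t)/8\ge1/16$. On $\mathcal A_s$, treating the first reset separately from the later ones gives
$$\mathbb P(\mathcal H\mid\mathcal S,e_1)\le\Delta_0/s+l\Delta_0\le17l\Delta_0 .$$
By (7), $(A_t(l)-A_t(e_1))^+$ has conditional mean $R_1(S(l)-S(e_1))^+$ given $\mathcal U$. On $\mathcal A_s$ we have $R_1\le\Delta_0/s$. Hence (8) gives
$$\mathbb E[Y_t;\mathcal A_s]\le Cl\Big(\frac{\varphi'(t)^2}{\varphi(t)^2}+\frac{|\varphi''(t)|}{\varphi(t)}\Big)=-Cl\Big(\frac{\varphi'}\varphi\Big)'(t).$$

The event $\mathcal A_s$ depends only on $J$, so it is independent of $L$. Since $Y_t\le L(l)$, Lemma 5(b) gives $\mathbb E[Y_t;\mathcal A_s^c]\le\varphi(l)e^{-t\varphi(l)/8}$. Integrating over $t>l$, we get
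$$\mathbb EU_3(l)\le Cl\varphi'(l)/\varphi(l)+8\le C. \qquad∎$$

A crude bound suffices on rare events.

**Lemma 9.** For $n\ge2$ and $\mathcal B\in\mathcal F$,
$$\mathbb E[X_n^*+N(y_n)+V(y_n)+a_n\Theta;\ \mathcal B]\le Cn^2\,\mathbb P(\mathcal B)^{1/4}.$$

*Proof.* Lemma 5(b) gives $\|y_n\|_4\le Cn$. Given $\mathcal F$, both $N(y_n)$ and $V(y_n)$ have mean at most $y_nL(y_n)\le y_n(y_n+D_0)$. Integrating along each of the $n$ branches,
$$\mathbb E[X_n^*\mid\mathcal F]=\int_{[h_n,y_n]}\frac{\Lambda(dv)}{\Lambda([\![0,v]\!])}\le1+n\log\frac{L(y_n)}{L(h_n)} .$$
By (3) with $m=1$, $\mathbb P(L(z_k)\le x)\le x\,\mathbb E[1/L(y_1)]\le Cx$. Therefore $\mathbb P(L(h_n)\le x)\le Cnx$.

So these three conditional means have $L^{4/3}$ norm at most $Cn^2$, as does $a_n\Theta$. Hölder's inequality completes the proof. ∎

**Proposition 10.** Let $\rho_n=|X_n^*-N(y_n)|+|V(y_n)-a_n\Theta|$. Then $\mathbb E\rho_n\le C\lg a_n$. For every $\varepsilon>0$, almost surely $\rho_n+K(y_n)=O((\log a_n)^{2+\varepsilon})$.

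*Proof.* Take $l=\psi^{-1}(8n)$. Then $\varphi(l)\le8a_n$ and $\mathbb P(y_n>l)\le e^{-n}$, so Lemma 9 handles the event $\{y_n>l\}$. On its complement,
$$\rho_n\le U(l)+\sup\{K(u):a_n/2\le\varphi(u)\le8a_n\}+3d_n\Theta .$$
This is immediate if $\varphi(y_n)\ge a_n/2$. Otherwise $d_n\ge a_n/2$, and with $u=\varphi^{-1}(a_n/2)$ we have
$$|V(y_n)-a_n\Theta|\le V(u)+a_n\Theta\le K(u)+3d_n\Theta .$$
Lemmas 5 and 8 and Proposition 7 now bound the mean.

For $j\ge1$, put
$$Z_j=U(\varphi^{-1}(2^{j+1}))+\sup\{K(u):2^j\le\varphi(u)\le2^{j+1}\}.$$
Since $\mathbb EZ_j\le Cj$, the series $\sum_jj^{-2-\varepsilon}Z_j$ converges almost surely. If $2^j\le\varphi(y_n)\le2^{j+1}$, then $\rho_n+K(y_n)\le2Z_j+d_n\Theta$. Lemma 5(d) completes the proof. ∎

## 5. The Poisson representation

We use the Watanabe–Meyer time-change theorem (see [BN]). Finitely many counting processes with continuous compensators and no common jumps can be written as independent rate-one Poisson processes evaluated at their compensators. An extension of the probability space may be needed if a compensator stays bounded. For a single process with unbounded compensator, the resulting process is Poisson in the time-changed filtration.

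**Proof of Theorem 1.** Work conditionally on $\mathcal F$. We reveal the cuts in growing squares, pausing at each hub to reveal its cuts in time order. Formally, with $m=v\vee t$, let
$$F(v,t)=m+\sum_{i:\,\xi_i<m}2^{-i}+\sum_i2^{-i}\,\frac tv\,\mathbf 1_{\xi_i=v\ge t}.$$
This function is nondecreasing in both coordinates, and its level sets are null for $\Lambda(dv)\,dt$. Also,
$$[0,l]^2=\{F\le c(l)\},\qquad c(l)=l+\sum_{\xi_i\le l}2^{-i}.$$
Let $(\mathcal G_c)$ be the usual filtration generated by $\mathcal F$ and the cuts in $\{F\le c\}$.

Let $H(v,t)$ be the indicator that no cut $(v',t')$ satisfies all of $v'\in[\![0,v]\!]$, $t'<t$ and $F(v',t')<F(v,t)$. Then $H$ is predictable. Recall that $[\![0,v]\!]\subset[0,v]$ and that the level sets of $F$ are null. So, almost surely, $H$ is the record indicator at every cut, and $H=\mathbf 1_{\tau(v)>t}$ almost everywhere.

The number of records in $\{F\le c\}$ therefore has the continuous compensator $\int_{\{F\le c\}}\mathbf 1_{\tau(v)>t}\,\Lambda(dv)\,dt$. This compensator is unbounded, by Proposition 10 and $\Theta>0$. The time-change theorem gives
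$$N(l)=\Pi(V(l))\qquad(l\ge0). \tag{11}$$
Here $\Pi$ is a rate-one Poisson process in a filtration $(\mathcal P_s)$ with $\mathcal F\subset\mathcal P_0$. For every $\mathcal F$-measurable $l$, the variable $V(l)$ is a $(\mathcal P_s)$-stopping time.

Let $\Xi$ be the supremum of $(\Pi(k)-\Pi(j)-2(k-j)-3\log k)^+$ over integers $0\le j<k$. Then
$$\mathbb Ee^\Xi\le1+\sum_{k\ge1}k^{-3}\sum_{j<k}e^{(e-3)(k-j)}\le C .$$
Rounding to integers gives, for all $x,x'\ge0$,
$$|\Pi(x')-\Pi(x)|\le5|x'-x|+3\log(1+x)+4+\Xi . \tag{12}$$
Take $x=a_n\Theta$ and $x'=V(y_n)$. Both assertions now follow from (11) and Proposition 10. ∎

**Proof of Corollary 2.** By (4), the gaps $a_{n+1}-a_n$ are bounded. So (a) follows from Theorem 1, (12) and the law of the iterated logarithm for $\Pi$. This argument is pathwise and needs no independence between $\Pi$ and $\Theta$.

For (b), Theorem 1 and (12) show that, almost surely, for each $s_0$,
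$$\sup_{s\le s_0}|X^*_{n(sa)}-\Pi(sa\Theta)|=O(\log^3a).$$
Donsker's theorem for $a^{-1/2}(\Pi(as)-as)$ is mixing in Rényi's sense (see [AE]), since any fixed initial portion of $\Pi$ is asymptotically negligible. That is, it holds jointly with any fixed random variable, and the limit is independent of that variable. Composing with $s\mapsto s\Theta$ proves the stable convergence. The same argument applies given $\mathcal F$, because $\Pi$ is independent of $\mathcal F$.

For (c), first note that replacing $(\beta,w)$ by $(c^2\beta,cw)$ divides lengths and cut times by $c$. This leaves $X_n^*$ and $a_n\Theta$ unchanged. So the almost sure statement of Theorem 1 needs no normalization of the weights.

By [MW], the stable tree is the ICRT with $\beta=0$ whose weights, the local times of its branch points, are the jumps of the normalized stable excursion. By the Vervaat transform, these are also the jumps of the stable bridge. Let $\varpi$ be the Lévy measure, so that $\int x(1-e^{-ux})\,\varpi(dx)=\alpha u^{\alpha-1}$. Put
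$$q(\epsilon)=\sum_iw_i\mathbf 1_{w_i>\epsilon}-\int_\epsilon^\infty x\,\varpi(dx).$$
The compensated jump sums of a Lévy process converge almost surely as $\epsilon\downarrow0$. The increments of each half of the bridge have a law absolutely continuous with respect to that of the Lévy process on $[0,\frac12]$. Hence $q$ is almost surely bounded, and
$$\varphi(u)-\alpha u^{\alpha-1}=\int_0^\infty ue^{-u\epsilon}q(\epsilon)\,d\epsilon=O(1).$$
It follows that $\psi(u)=u^\alpha+O(u)$ and $a_n=\alpha n^{1-1/\alpha}+O(1)$. Apply Theorem 1 conditionally on the weights, use (12), and deduce (a) and (b) as before. ∎

**Proof of Theorem 4.** Ignore the finitely many records in $[0,y_r]^2$. For a cut $(v,t)$ outside this square, being an $i$-record depends only on cuts $(v',t')$ with $v'\le v\vee y_r$ and $t'<t$. All these satisfy $F(v',t')\le F(v,t)$. So, as before, the $i$-record indicators have predictable versions.

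Let $N_E(l)$ count the cuts in $[0,l]^2\setminus[0,y_r]^2$ that are $i$-records exactly for $i\in E$. In the filtration $(\mathcal G_c)$, the corresponding counting processes have continuous compensators and no common jumps. Applying the time-change theorem given $\mathcal F$, we get $N_E(l)=\Pi_E(V_E(l))$ with the $\Pi_E$ as in the statement.

Fix $i\in E$. We have $\{j:\tau_j(v)>t\}=E$ if and only if $E\in\pi(t)$ and $\tau_i(v)>t$. Use a superscript $(i)$ for quantities defined from $\tau_i$. Then
$$V_E(l)=\int_0^l\mathbf 1_{E\in\pi(t)}A_t^{(i)}(l)\,dt+O(1),$$
and hence $|V_E(l)-\varphi(l)\Theta_E|\le K^{(i)}(l)+O(1)$.

For $n\ge r$, exchanging $x_0$ and $x_i$ preserves $T_n$ and its length $y_n$. By exchangeability, the almost sure bounds of Proposition 10 therefore hold for $K^{(i)}(y_n)$ and $X_n^{(i)}-N^{(i)}(y_n)$. Since $N^{(i)}=\sum_{E\ni i}N_E+O(1)$, Lemma 5(d) and (12) give the representation.

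The proof of Corollary 2(b) then gives the limit $\sum_{E\ni i}\sqrt{\Theta_E}\,B_E$, with independent Brownian motions $B_E$. This has the stated covariance. ∎

## 6. The rate of convergence

Let $M(s)=\Pi(s)-s$. For integrable stopping times $\nu,\nu'$, we have $\mathbb E(M(\nu)-M(\nu'))^2=\mathbb E|\nu-\nu'|$. The dependence between $M$ and $\Theta$ is handled by a Lindeberg argument on dyadic scales.

We use one external estimate. Rio [R] proved that the Wasserstein-2 distance between a sum of independent centred variables $Y_j$ of total variance $1$ and $\mathcal N(0,1)$ is at most $C(\sum_j\mathbb EY_j^4)^{1/2}$. By infinite divisibility, the quantile coupling of a centred Poisson variable with a normal variable of the same mean and variance therefore has $L^2$ error at most $C$.

**Proposition 11.** $d_W\big(M(V(y_n)),\sqrt{a_n\Theta}\,G\big)\le C\sqrt{\lg a_n}$.

*Proof.* Put $a=a_n$ and $\nu(b)=V(\varphi^{-1}(b))$. Proposition 7 gives
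$$\mathbb E|\nu(b)-b\Theta|\le C\lg b. \tag{13}$$
Together with Proposition 10, this gives $\|M(V(y_n))-M(\nu(a))\|_2\le C\sqrt{\lg a}$. So it suffices to treat $M(\nu(a))$.

Let $f$ be 1-Lipschitz and $\Phi(x,v)=\mathbb Ef(x+\sqrt v\,G)$. Since $|f'|\le1$, the total variation bounds between normal laws give, for $v,v'>0$,
$$|\Phi_x(x,v)-\Phi_x(x',v')|\le C\Big(1\wedge\frac{|x-x'|}{\sqrt{v'}}\Big)+C\,\frac{|v-v'|}{v\vee v'} . \tag{14}$$
Write $a=2^mb_0$ with $b_0\in[\frac12,1)$. Let $b_k=2^kb_0$ and
$$H_k=\mathbb E\,\Phi\big(M(\nu(b_k)),(a-b_k)\Theta\big).$$
Then $H_m=\mathbb Ef(M(\nu(a)))$, and $|H_0-\mathbb Ef(\sqrt{a\Theta}\,G)|\le C$.

Fix $k<m$, and abbreviate
$$b=b_k,\quad \lambda=\lg b,\quad c=a-2b,\quad \mathcal P=\mathcal P_{\nu(b)},\quad x=M(\nu(b)),\quad \vartheta=\mathbb E[\Theta\mid\mathcal P].$$
Since $\nu(b)$ is $\mathcal P$-measurable, (13) gives $\mathbb E|\Theta-\vartheta|\le C\lambda/b$. Jensen's inequality gives $\mathbb E\vartheta^4+\mathbb E\vartheta^{-1}\le C$.

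Put $\epsilon=|\Theta-\vartheta|/(\Theta\vee\vartheta)\le1$. Then
$$\mathbb E\epsilon\le\mathbb P(\Theta\le b^{-1/3})+b^{1/3}\,\mathbb E|\Theta-\vartheta|\le C\lambda b^{-2/3}.$$
Hence $\|\epsilon\|_2\le C\sqrt\lambda\,b^{-1/3}$ and $\|\epsilon\|_{8/7}\le C\lambda b^{-7/12}$.

The stopping time $\nu(b)+b\vartheta$ is within $C\lambda$ of $\nu(2b)$ in $L^1$. Given $\mathcal P$, the variable $M(\nu(b)+b\vartheta)-x$ is centred Poisson with variance $b\vartheta$. Quantile coupling, with an auxiliary uniform variable, gives a standard normal $G_1$ independent of $\mathcal P$ such that
$$M(\nu(2b))=x+\sqrt{b\vartheta}\,G_1+\delta,\qquad \mathbb E[\delta\mid\mathcal P]=0,\qquad\|\delta\|_2\le C\sqrt\lambda .$$
Let $G_2$ be standard normal and independent of everything else. Then
$$H_{k+1}=\mathbb E\Phi(x+\sqrt{b\vartheta}\,G_1+\delta,\ c\Theta),\qquad H_k=\mathbb E\Phi(x+\sqrt{b\Theta}\,G_2,\ c\Theta).$$
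We pass from the first expression to the second in three steps.

*Remove $\delta$.* If $c=0$, then $b=a/2$ and the cost is at most $C\sqrt\lambda$. Otherwise $c\ge a/2$. Since $\mathbb E[\delta\,\Phi_x(x,c\vartheta)]=0$, (14) bounds the cost by
$$C\,\mathbb E\Big[|\delta|\Big(\epsilon+\sqrt{b/c}\,|G_1|+1\wedge\frac{|\delta|}{\sqrt{c\vartheta}}\Big)\Big]\le C\big(\lambda b^{-1/3}+\sqrt{\lambda b/a}+\lambda a^{-1/4}\big).$$
For the last term we split on the event $\{\vartheta<a^{-1/2}\}$, which has probability at most $Ca^{-1/2}$.

*Replace $G_1$ by $G_2$.* This costs nothing if $c=0$. It would also cost nothing if the second argument of $\Phi$ were $c\vartheta$. So by (14) and Hölder's inequality, the cost is at most
$$C\,\mathbb E\big[\sqrt{b\vartheta}\,|G_1-G_2|\,\epsilon\big]\le C\sqrt b\,\|\epsilon\|_{8/7}\le C\lambda b^{-1/12}.$$

*Replace $\sqrt\vartheta$ by $\sqrt\Theta$.* The cost is at most $\sqrt b\,\mathbb E[\epsilon\sqrt{\Theta\vee\vartheta}]\le C\lambda b^{-1/12}$.

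Altogether, $|H_{k+1}-H_k|\le C\big(b_k^{-1/12}\lg b_k+\sqrt{(b_k/a)\lg a}\big)$. The sum over $k<m$ is at most $C\sqrt{\lg a}$. ∎

**Proof of Theorem 3(a).** By (11),
$$X_n^*-a_n\Theta=M(V(y_n))+\big(V(y_n)-a_n\Theta\big)+\big(X_n^*-N(y_n)\big). \tag{15}$$
Apply Propositions 10 and 11. ∎

## 7. The Brownian correction: proof of Theorem 3(b)

Now $\beta=1$, so $S(u)=t+u$ and $y_n=\sqrt{2\Gamma_n}$. By (15) and Proposition 11, it suffices to prove
$$\mathbb E\big|V(y_n)-\sqrt{2n}\,\Theta-\tfrac12\log n\big|\le C\sqrt{\log n},\qquad \mathbb E|X_n^*-N(y_n)|\le C. \tag{16}$$
The exact rate in (1) then follows, because a law and its translate by $c$ are at Wasserstein distance $|c|$.

**Step 1: the tagged fragment.** Aldous and Pitman [AP1] proved that $(\sigma_t)$ has the law of $(1/(1+\Sigma_t))$, where $\Sigma$ is the stable-$\frac12$ subordinator with $\Sigma_t\overset d=t^2/G^2$. Hence
$$t^{-2}-3t^{-4}\le\mathbb E\sigma_t\le1\wedge t^{-2},\qquad \mathbb E\sigma_t^2\le3t^{-4}. \tag{17}$$
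For $s\ge1$ and $t\ge2s$, use $1/(1+\Sigma_t)\le1/(\Sigma_t-\Sigma_s)$ and independence of increments:
$$\operatorname{Cov}(\sigma_s,\sigma_t)\le s^{-2}\big((t-s)^{-2}-t^{-2}+3t^{-4}\big)\le Cs^{-1}t^{-3}.$$
For $s\le t\le2s$, the final bound follows from Cauchy–Schwarz. Integrating, we get for $l\ge1$
$$\Big\|\int_0^lt\sigma_t\,dt-\log l\Big\|_2\le C\sqrt{\lg l},\qquad \Big\|\,l\int_l^\infty\sigma_t\,dt\Big\|_2\le C. \tag{18}$$
By (7) and (17), we also have
$$\mathbb EA_t(u)\le(t+u)(1\wedge t^{-2}). \tag{19}$$

**Step 2: the compensator at a fixed length.** Let $I_t(u)=\chi_k$ for $u\in[e_k,e_{k+1})$, in the urn for $t$. Use the filtration that reveals, at time $u$, all breaks, gluing points and cuts attached to positions up to $u$. This filtration does not depend on $t$.

In it, $I_t$ jumps from $0$ to $1$ at rate $A_t(u)$, and from $1$ to $0$ at rate $t+u-A_t(u)$. So
$$m_t(u)=I_t(u)+\int_0^u\big((t+v)I_t(v)-A_t(v)\big)dv$$
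is a martingale, and $d\big(A_t(u)/(t+u)\big)=(t+u)^{-2}(dm_t-dI_t)$.

Fix $l\ge1$ and set $W_t=\int_{(l,\infty)}(t+u)^{-2}dm_t(u)$. The jumps of $I_t$ alternate in sign, so
$$\Big|\sigma_t-\frac{A_t(l)}{t+l}-W_t\Big|\le(t+l)^{-2}. \tag{20}$$

Let $s\le t\le l$. The quadratic covariation of $m_s$ and $m_t$ is the sum of the products of the jumps of $I_s$ and $I_t$. Every downward jump of $I_t$ after $l$, except possibly the first, follows an upward jump after $l$. With (19), this gives
$$|\mathbb EW_sW_t|\le\mathbb E\sum_{u>l}\frac{|I_t(u)-I_t(u-)|}{u^4}\le l^{-4}+2\int_l^\infty\frac{\mathbb EA_t(u)}{u^4}\,du\le\frac{3(1\wedge t^{-2})}{l^2}.$$
Consequently,
$$\Big\|\int_0^l(t+l)W_t\,dt\Big\|_2^2\le C\int_0^lt(1\wedge t^{-2})\,dt\le C\lg l .$$
Multiply (20) by $t+l$, integrate over $t\le l$, and use (18). For $Z(l)=V(l)-l\Theta-\log(1+l)$, we obtain
$$\|Z(l)\|_2\le C\sqrt{\lg l}\qquad(l\ge1). \tag{21}$$

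**Step 3: evaluation at $y_n$.** Since $|y_n-\sqrt{2n}|\le2|\Gamma_n-n|/\sqrt{2n}$, we have $\|y_n-\sqrt{2n}\|_4\le C$. Thus
$$\mathbb P(\lfloor y_n\rfloor=j)\le C(1+|j-\sqrt{2n}|)^{-4}.$$
For $y\in[j,j+1]$, monotonicity of $V$ gives $|Z(y)|\le|Z(j)|+|Z(j+1)|+\Theta+1$. Using $Z(0)=0$, (21) and Cauchy–Schwarz,
$$\mathbb E|Z(y_n)|\le C\sum_{j\ge0}\frac{\sqrt{\lg j}}{(1+|j-\sqrt{2n}|)^2}\le C\sqrt{\log n}.$$
Both $(y_n-\sqrt{2n})\Theta$ and $\log(1+y_n)-\frac12\log n$ are bounded in $L^1$. This proves the first part of (16).

**Step 4: the boundary terms.** Given the breaks, the ratios $z_k/y_k$ are independent and uniform on $[0,1]$, and $h_n\le y_n\min_{k<n}z_k/y_k$. So the expected number of records counted only by $N(y_n)$ is at most $\mathbb E[h_ny_n]\le\mathbb Ey_n^2/n=2$.

Put $l=4\sqrt n$. The event $\{y_n\notin[l/4,l]\}$ has exponentially small probability and is handled by Lemma 9. On its complement, a record counted only by $X_n^*$ is either counted by $U_3(l)$ or satisfies $v\le t$ and $t\in[l/4,l]$. By Lemma 8 and (19), the expected number of such records is at most $C+\int_{l/4}^l2t^{-1}dt\le C$. This completes the proof of (16). ∎
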